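# Symmetry breaking in Nash epidemics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Identical individuals facing an epidemic are usually assumed to settle on one common level of social distancing. For the SIR game of Schnyder, Molina, Yamamoto and Turner, this behaviour is known in closed form. We show that it is often not a Nash equilibrium, and we determine what replaces it. We obtain (1) existence of an equilibrium for all parameters, in which each person distances in proportion to current infections and to their own chance of escaping; (2) uniqueness of the symmetric equilibrium for a growing outbreak, with an exact test for its existence; (3) an analytic solution at high infection cost, proved to be the unique limit of all equilibria; (4) a uniform law for the infection peak. In the high-cost limit a fully susceptible population forms one group up to $R_0\approx2.88$, two groups up to $R_0\approx3.68$, and a continuum of groups beyond, with a stage in which infections decay as $1/t$. The infection cost needed to flatten the curve is exponential in $R_0$, rather than quadratic. With a vaccination date, equilibria need not be unique. Without one, uniqueness at general finite cost remains open.

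---

People respond to a dangerous disease by giving up contacts, and the outcome can be modelled as a game [2]. When individuals know their own infection status, equilibria are known to exist [3], and uniqueness has recently been proved for SI dynamics with a threshold-linear cost [4]. Schnyder et al. [1] studied an SIR game in which status is unknown and the cost of distancing is quadratic. They solved its first-order conditions in closed form and derived scaling laws in the infection cost $\alpha$. Their solution was presented as the unique Nash equilibrium, and has been cited as such [4].

The individual's utility, however, is not concave. Someone who has probably been infected already gains little from further care, while someone who has been careful has more to protect. A short check shows that this matters. For a fully susceptible population, the high-cost utility in [1] is $-\alpha[\tfrac32-(3+\ln R_0)/(2R_0)]$. At $R_0=5$ this is below $-\alpha$, yet a person who never distances loses less than $\alpha$.

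The mechanism is the fatalism described by Kremer [5]. The closest earlier work on its consequences is by Kordonis, Lagos and Papavassilopoulos [6], who treated unknown status with a benefit linear in activity and finitely many decision times. They reduced the individual's problem to one variable, proved existence of an equilibrium distribution of threshold strategies, and found numerically that identical players can behave differently. Our reduction and existence proof follow the same plan. The use of cumulative infections as a clock is taken from [1].

Here we study the game of [1] without assuming that everybody acts alike. We find when the earlier solution is valid, solve the high-cost limit for every $R_0$, and correct the scaling laws. Proofs are given in Methods.

## I. Epidemic dynamics

We use the model of [1] without discounting and, except in Theorem 5, without vaccination. An individual with activity $\kappa(t)\ge0$ is susceptible or infected with probabilities obeying

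$$\dot\psi_s=-\kappa\psi_s i,\qquad \dot\psi_i=\kappa\psi_s i-\psi_i .$$

Everybody starts from the same positive values $(s_0,i_0)$. The fractions $s$ and $i$ are the population averages of $\psi_s$ and $\psi_i$. We rescale by setting

$$S=R_0s,\quad I=R_0i,\quad a=\kappa/R_0,\quad N=S_0+I_0,\quad \rho=\int_0^tI\,dt' .$$

Then $S+I+\rho=N$. We often use $\rho$ as the clock. A subscript $f$ denotes a final value and a hat denotes a value at the infection peak.

## II. Nash equilibrium behaviour

The utility is $U=-\int_0^\infty[\alpha\psi_i+(\kappa-R_0)^2]\,dt$, with $\alpha>0$. Integrating the dynamics gives $U=-\alpha(s_0+i_0)-2R_0^2\,C[a]$, where

$$C[a]=\frac12\int(1-a)^2dt-A\,e^{-\int aI\,dt},\qquad A=\frac{\alpha s_0}{2R_0^2}. \tag{1}$$

An *equilibrium* is a measurable assignment of strategies to individuals such that almost everybody minimises $C$, given the epidemic they jointly produce. It is *symmetric* if they all use one strategy, which is the notion used in [1].

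To find the global minima of $C$, write $-Ae^{-X}=\min_{\lambda>0}[\lambda X+\lambda\ln(\lambda/A)-\lambda]$ and minimise over $a$ first. The best responses are exactly the strategies

$$a_\lambda=(1-\lambda I)_+$$

for which $\lambda$ is a global minimiser of

$$G(\lambda)=\int h(\lambda I)\,dt+\lambda\ln\frac\lambda A-\lambda,\qquad h(z)=z-\frac{z^2}2+\frac{(z-1)_+^2}2 . \tag{2}$$

Define the exposure $X(\lambda)=\int a_\lambda\,d\rho$ and the quantity $Z(\lambda)=\lambda\int_{\lambda I<1}I\,d\rho$. Then $G'=X+\ln(\lambda/A)$, and the right derivative of $G'$ is $(1-Z)/\lambda$. Also $G(0+)=0$ and $G'(0+)=-\infty$. Every minimiser therefore satisfies

$$\lambda=Ae^{-X(\lambda)},\qquad Z(\lambda)\le1,\qquad G(\lambda)=\frac12\int\min(1,\lambda I)^2dt-\lambda<0. \tag{3}$$

In particular $Ae^{-N}\le\lambda\le A$. The pointwise concavity of the Hamiltonian, checked in [1], does not imply $Z\le1$.

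A population is thus described by a measure $\mu$ of total mass $S_0$ on the values of $\lambda$. We call the points of its support *types*. The epidemic follows from

$$\partial_\rho X_\lambda=a_\lambda,\quad X_\lambda(0)=0,\qquad I=N-\rho-\int e^{-X_\lambda}d\mu . \tag{4}$$

Let $d\nu=e^{-X_\lambda}d\mu$ be the mass still susceptible, and let $m_k=\int_{\lambda I\le1}a_\lambda^k\,d\nu$. Then $dI/d\rho=m_1-1$.

**Theorem 1.** *An equilibrium exists for all parameters. Equilibria correspond to the measures $\mu$ supported on the global minimisers of their own $G$. In each of them $S_f<1$, and every individual follows*

$$\kappa(t)=\Big(R_0-\tfrac12\alpha\,\psi_s(\infty)\,i(t)\Big)_+ . \tag{5}$$

The linear rule of [1] thus survives, with the population's $s_f$ replaced by the individual's own probability of escape.

Theorems 2–4 concern outbreaks from a small seed, meaning

$$AI_0<1-1/S_0. \tag{H}$$

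This makes $I$ grow initially for any $\mu$ on $(0,A]$. While $I$ rises, both $a_\lambda$ and $\nu$ decrease, and hence so does $m_1$. It follows that $I(\rho)$ is concave up to its peak, and that $m_1\le1$ afterwards.

At the peak $m_1=1$, so some type has $\lambda\hat I<1$. On $(0,1/\hat I)$ the function $G''=1/\lambda-\int I\,d\rho$ is strictly decreasing, so $G$ has at most one minimiser in $(0,1/\hat I]$. An equilibrium therefore has exactly one *careless* type $\lambda_1<1/\hat I$. We write $M$ for its mass and $Z_1=Z(\lambda_1)$. Since $X(\lambda_1)=\rho_f-Z_1$,

$$\lambda_1=Ae^{Z_1-\rho_f},\qquad N-1<\rho_f<N. \tag{6}$$

All other types are *cautious*: they isolate completely around the peak.

## III. Analytic solution

### Symmetric solution

For $\mu=S_0\delta_\lambda$, eq. (4) is the equation solved in [1] in terms of error functions. Their self-consistency condition is $\lambda=AS_f/S_0$.

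**Theorem 2.** *Assume (H).*

*(a) A self-consistent solution is an equilibrium if and only if, for all $x>0$,*

$$x\ln x-x+1-\frac{Z(\lambda)}2(x-1)^2+\frac1{2\lambda}\int(x\lambda I-1)_+^2\,dt\ge0. \tag{7}$$

*At most one solution passes this test.*

*(b) If $3N<5+2\ln(3S_0/2)$, the game has exactly one equilibrium, and it is symmetric.*

*(c) Put $D=N-2-\ln S_0$ and $y=AD$. If $y\ge1$ and $y>N(3+2\ln y)/4+2/N$, there is no symmetric equilibrium.*

For a small enough seed, (b) covers $S_0\le2.56$, whatever the cost. Part (c) applies to the example $R_0=4$, $\alpha=400$ of [1], where $y\approx7.67$ and the bound is about $7.57$.

### Solution at high infection cost

For $x>1$ put $\sigma=x/(x-1)$, and let $M(x)$ be the root $M>\sigma$ of

$$x\ln M-\ln(M-1)=(2x+1)\ln x-(x-1)\ln(x-1)-2(x-1). \tag{8}$$

Define

$$\Delta(x)=\frac{x\ln\sigma+\ln x-1-\ln M}{x-1},\qquad Z_1(x)=M-1-\ln M+\Delta,$$

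$$c(x)=\ln\sigma-\frac1{x(x-1)}-\Delta. \tag{9}$$

We will show that $c$ has a unique zero $x_2$, and that $\Delta$ has a unique zero $x_1$ in $(1,x_2)$. For $x_1<x\le x_2$, let $B(x)$ be the positive root of

$$M+B-1-Z_1=\ln(M+xB). \tag{10}$$

Set $S^\star=M(x_1)$ and $S^{\star\star}=M(x_2)+B(x_2)$. Numerically,

$$x_1\approx1.88,\quad x_2\approx3.53,\quad M(x_2)\approx2.40,\quad Z_1(x_2)\approx0.749,\quad S^\star\approx2.88,\quad S^{\star\star}\approx3.68 .$$

**Theorem 3.** *Let $A\to\infty$ subject to (H), with $S_0$ tending to a limit, again written $S_0>1$. For any choice of equilibria, the distribution of the escape probability $p=\lambda/A$ converges weakly to a measure $\mu_*$ that depends only on $S_0$. Its lowest point is $p_1=e^{1+Z_1-S_0}$ and has mass $M$. There are three phases.*

1. *If $S_0\le S^\star$, this is the only point, with $M=S_0$ and $Z_1=S_0-1-\ln S_0$.*
2. *If $S^\star<S_0\le S^{\star\star}$, there is a unique $x\in(x_1,x_2]$ with $M(x)+B(x)=S_0$. Then $M=M(x)$, $Z_1=Z_1(x)$, and the remaining mass $B(x)$ sits at $xp_1$.*
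3. *If $S_0>S^{\star\star}$, then $M=M(x_2)$ and $Z_1=Z_1(x_2)$. The rest of the support is an interval $[x_2p_1,p_{\max}]$, carrying a positive density and an atom at each end, as given by (15) and (16). While these types resume contact, the limiting epidemic follows $i=1/[R_0(t-t_0)]$ for a constant $t_0$.*

*For large $A$, the symmetric solution is the only equilibrium if $S_0<S^\star$, and no symmetric equilibrium exists if $S_0>S^\star$.*

## IV. Results

### High-infection-cost asymptote

In the limit of Theorem 3, the infection peak and the excess cases $\varepsilon=1/R_0-s_f$ of every equilibrium satisfy

$$\hat\imath\sim\frac{2R_0}{\alpha s_0}\Big(1-\frac1M\Big)e^{S_0-1-Z_1},\qquad \varepsilon\sim\frac{2R_0}{\alpha s_0\int p^2\,d\mu_*}. \tag{11}$$

Take $s_0\to1$. In the first phase, (11) returns the laws $\hat\imath\sim2R_0(R_0-1)/\alpha$ and $\varepsilon\sim2R_0^2/\alpha$ of [1]. In the third phase it gives

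$$\hat\imath\approx0.203\,R_0e^{R_0}/\alpha .$$

At $R_0=4$ the peak is about $44/\alpha$ rather than $24/\alpha$, and the ratio grows exponentially with $R_0$.

### Scaling and phase diagram

The peak can also be located at finite cost. We write $\asymp$ when the ratio of two quantities lies between positive absolute constants.

**Theorem 4.** *Assume (H), $S_0\ge2$ and $I_0\le1$. Every equilibrium satisfies*

$$\hat I\,e^{\hat I}\asymp e^{N}\min\Big\{1,\frac{\ln(2+\hat I)}{A}\Big\}. \tag{12}$$

*If $A\le\frac12\ln(\hat I/2)$, the equilibrium is symmetric.*

This gives two characteristic costs at large $R_0$, with $s_0\approx1$.

First, $\hat I=N-\ln A+O(\ln N)$ for $1\le A\le e^N$. The peak therefore falls by a fixed fraction only once $\ln\alpha$ is comparable with $R_0$. The crossover predicted in [1] is at $\alpha\approx2R_0^2$.

Second, fix $\eta>0$ and take $N$ large. If $A<(\frac12-\eta)\ln N$, then $\hat I\sim N$, so the equilibrium is symmetric and hence unique. If $A>(\frac12+\eta)\ln N$, Theorem 2(c) excludes a symmetric equilibrium. Symmetry therefore breaks at $\alpha\sim R_0^2\ln R_0$.

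### Utility

All types have the same utility, so we may evaluate it on the careless type. Under (H), eqs. (3) and (6) give

$$U=-\alpha\Big[s_0+i_0-s_0\big(1-\tfrac12Z_1\big)e^{Z_1-\rho_f}\Big].$$

This extends the closed form of [1] to every equilibrium. Since $Z_1\le1$, the gain over certain infection is at most $\frac12\alpha s_0e^{2-N}$.

### Vaccination

If everybody is vaccinated at time $t_f$, the salvage term of [1] leads to (1) with the integrals restricted to $[0,t_f]$.

**Theorem 5.** *For finite $t_f$, an equilibrium exists and obeys (5) before vaccination, with $\psi_s(t_f)$ in place of $\psi_s(\infty)$. It need not be unique.*

## V. Discussion and conclusion

The proportional rule of [1] describes each individual, but its slope need not be shared. When the disease is contagious and costly enough, some people accept a high risk early and others wait for the epidemic to pass. The first group sets the peak. The second prolongs the epidemic until waiting is no better than being careless. These conclusions rely on the assumption of [1] that individuals never learn their own status.

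The most complete statement would be uniqueness of the equilibrium for all parameters. Theorem 5 shows that this fails when there is a vaccination date. Without vaccination, we have proved uniqueness among symmetric equilibria under (H), uniqueness among all equilibria in the symmetric regimes of Theorems 2–4, and uniqueness of the high-cost limit for every $S_0>1$. We have not proved uniqueness at finite cost in the remaining cases, although (12) constrains all equilibria there.

## VI. Methods

### A. Existence

Let $\Lambda\subset(0,A]$ be a compact interval and let $\mu$ be a measure of mass $S_0$ on $\Lambda$. Eq. (4) is a Lipschitz differential equation in $C(\Lambda)$. By Gronwall's inequality its solution depends continuously on $\mu$ in the weak topology, uniformly for bounded $\rho$.

Let $\rho_f\le N$ be the first zero of $I$. If $S_f\ge1$, then $dI/d\rho\ge(1-AI)S-1\ge-AS_0I$ up to $\rho_f$, so $I$ could not vanish. Hence $S_f<1$, and $dI/d\rho=S_f-1<0$ at $\rho_f$. Thus $\rho_f$ corresponds to $t=\infty$ and is continuous in $\mu$.

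The integral in (2) equals $\int_0^{\rho_f}h(\lambda I)I^{-1}d\rho$, so $G$ is jointly continuous in $(\mu,\lambda)$. Assign to $\mu$ the set of measures of mass $S_0$ carried by the minimisers of $G$ over $\Lambda$. This correspondence has a closed graph and non-empty convex values, and acts on a compact convex subset of a locally convex space. By Glicksberg's theorem [7], such a correspondence has a fixed point.

For $\Lambda=[Ae^{-N},A]$, the fixed point is an equilibrium. Eq. (5) is the relation $\lambda=A\psi_s(\infty)/s_0$ in the original units. This proves Theorem 1.

### B. The symmetric solution

**Proof of Theorem 2(a).** By (2), and because $G'(\lambda)=0$ and $\lambda\hat I<1$, the left side of (7) is $[G(x\lambda)-G(\lambda)]/\lambda$. This proves the criterion.

For uniqueness, consider all the populations $S_0\delta_\lambda$ with $0<\lambda\le A$. In each of them $a>0$ throughout. Put $w=a^2+\lambda\,dI/d\rho$, so that $d^2I/d\rho^2=-Sw$. Initially $w>0$, and at a zero of $w$ we would have $dw/d\rho=2a^3>0$. So $I$ is concave on all of $[0,\rho_f]$. With $P=\rho_f-\rho$, this gives $I\le(1-S_f)P$.

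The function $z=-\lambda\,\partial_\lambda X_\lambda(\rho)$, where the whole population's $\lambda$ is varied, obeys $\partial_\rho z=\lambda I-\lambda Sz$ and $z(0)=0$. Differentiating $S_f=S_0e^{-X(\rho_f)}$ and $\rho_f=N-S_f$ yields

$$\frac{d\ln S_f}{d\ln\lambda}=\frac{z(\rho_f)}{1-S_f}>0 .$$

Therefore $Z=N-S_f-\ln(S_0/S_f)$ increases with $\lambda$, and $\{\lambda:Z\le1\}$ is an interval. We show that $z(\rho_f)<1-S_f$ on it. Then $\lambda/S_f$ is strictly increasing there, and equals $A/S_0$ at most once.

Put $\zeta=\lambda\int_0^PI\,dP'\in[0,Z]$ and $\gamma=S_f/(1-S_f)$. Since $S=S_fe^{P-\zeta}$ and $e^P\ge eP$, we have $S/I\ge\gamma e^{1-\zeta}$. Hence

$$z(\rho_f)=\int_0^Z\exp\Big(-\int_0^\zeta\frac SI\,d\zeta'\Big)d\zeta\le\int_0^1e^{-\gamma u}\,d\zeta,\qquad u=e-e^{1-\zeta}.$$

Compare $u$ with $v=-\ln(1-\zeta)$. The difference $u-v$ is strictly concave, vanishes at $0$ and has integral zero over $[0,1]$. It therefore changes sign once, from positive to negative. As $e^{-\gamma u}$ is decreasing, convexity of the exponential gives

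$$\int_0^1(e^{-\gamma v}-e^{-\gamma u})\,d\zeta\ge\gamma\int_0^1e^{-\gamma u}(u-v)\,d\zeta>0 .$$

Finally, $\int_0^1e^{-\gamma v}d\zeta=1/(1+\gamma)=1-S_f$, as required.

**Proof of (b).** Take any equilibrium and put $X_1=X(\lambda_1)$. The careless type has the largest exposure, so $S_f\ge S_0e^{-X_1}$. The hypothesis says that $N-1<\frac23X+S_0e^{-X}$ for every real $X$. Hence

$$Z_1=N-S_f-X_1<1-X_1/3 .$$

Suppose a strategy $a$ has exposure $X_1-d$ with $0<d\le X_1$. Expanding (1) and using Cauchy–Schwarz,

$$C[a]-C[a_{\lambda_1}]=\frac12\int(a-a_{\lambda_1})^2dt-\lambda_1(e^d-1-d)\ge\lambda_1\Big[\frac{d^2}{2Z_1}-(e^d-1-d)\Big].$$

This is positive, because $Z_1<1-d/3$ and comparison of power series gives $2(1-d/3)(e^d-1-d)\le d^2$. So there is no cautious type. Theorem 1 and part (a) finish the proof.

**Proof of (c).** Suppose a symmetric equilibrium exists. Since $Z\le1$, we have $I\ge N-\rho-S_0e^{1-\rho}$. At $\rho=1+\ln S_0<\rho_f$ this gives $I\ge D$. By concavity, $I$ lies above a triangle of height $D$ with base $[0,\rho_f]$.

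It follows that $1\ge Z\ge\lambda D\rho_f/2$. Also, as $h(z)/z$ is decreasing,

$$G(A)\le\frac{\rho_f}{D}\int_0^y\frac{h(z)}z\,dz-A=\frac{\rho_f(3+2\ln y)}{4D}-A .$$

From $G(A)\ge G(\lambda)\ge-\lambda$ we obtain $y\le\rho_f(3+2\ln y)/4+2/\rho_f$.

Now (H) and $y\ge1$ give $I_0<D$, hence $S_0>3$ and $\rho_f>2$. The bound on $y$ is increasing for $\rho_f>2$, so we may replace $\rho_f$ by $N$. This contradicts the hypothesis.

### C. The high-cost limit

We show that every subsequential limit solves a limiting game, and then that this game has only one solution.

**Step 1: the limiting game.** Put $J=AI$, extended by zero beyond $\rho_f$. By (6), $J\le e^N$ and $p\in[e^{-N},1]$. Since $J(\rho)$ is unimodal, Helly's selection theorem gives a subsequence along which $J$ converges pointwise. We may assume that $\rho_f$ and the distribution of $p$ converge too. The exposures $X_p(\rho)$ then converge uniformly.

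In the limit, (4) reads $S=S_0-\rho$. Differentiating gives

$$m_1=\int(1-pJ)_+\,d\nu=1\quad\text{almost everywhere}. \tag{13}$$

This forces $S\ge1$. Together with $S_f\le1$, it gives $S_f=1$ and $\rho_f=S_0-1$. Eq. (13) determines $J$ almost everywhere, and we use the version that satisfies it everywhere. That version is continuous and decreases strictly to zero.

The function $G(Ap)/A$ converges locally uniformly to (2) with $(I,A,dt)$ replaced by $(J,1,d\rho/J)$. We call this limit $G$ again. The limit measure $\mu_*$ is supported on its minimisers. As in Section II, there is exactly one type $p_1\le1/J(0)$, of mass $M$, and $p_1=e^{1+Z_1-S_0}$.

**Step 2: the cautious types form an interval.** Put $\tau=1/J$, $u=\ln\tau$ and $n=d\rho/du$. Since $m_2\ge1/S_0$ by Cauchy–Schwarz, (13) makes $\rho$ a locally Lipschitz function of $u$.

An active type has $da/du=1-a$, and its susceptible mass decays at rate $na$. New types become active with $a=0$. Differentiating $m_1$ and $m_2$ therefore gives

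$$n=\frac{m_0-1}{m_2},\qquad \frac{dm_2}{du}=2-2m_2-nm_3 . \tag{14}$$

The function $G''(\tau)=1/\tau-\int_{J<1/\tau}J\,d\rho$ is continuous. For $\tau>1/J(0)$ its derivative is $(n-1)/\tau^2$.

In a gap between two cautious types, $dm_0/du=-n$. Hence

$$m_2\frac{dn}{du}=-n(3-2m_2-nm_3).$$

This is negative whenever $n\le1$, because $m_3<m_2<m_1=1$. So $n-1$ changes sign at most once in the gap, from positive to negative, and does not vanish identically.

Consequently $G''$ first rises and then falls, where either stage may be absent. It is non-negative at both ends of the gap, hence non-negative throughout, and it is not identically zero. This contradicts $G'=0$ at both ends. The cautious types therefore form an interval $[p_2,p_{\max}]$, possibly a single point or empty.

**Step 3: the first gap.** In this step we measure $p$, $\tau$ and $G$ in units of $p_1$, and put $x=p_2/p_1$. While only the careless type is active, (13) says that its susceptible mass is $\tau/(\tau-1)$. This mass starts from $M$ at $\tau_0=M/(M-1)$, and its decrease equals the increase of $\rho$. With $\Delta=Z_1-(M-1-\ln M)$, we find

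$$G''(\tau)=\begin{cases}\dfrac1\tau-Z_1,&1\le\tau\le\tau_0,\\[2mm]\ln\dfrac{\tau}{\tau-1}-\dfrac1{\tau(\tau-1)}-\Delta,&\tau_0\le\tau\le x.\end{cases}$$

Integrating from $G'(1)=0$ gives $G'(x)=x\ln\sigma+\ln x-1-\ln M-\Delta(x-1)$. It also shows that $2[G(x)-G(1)]-(x-1)G'(x)$ is the right side of (8) minus the left side. The conditions $G'(x)=0$ and $G(x)=G(1)$ are thus equivalent to (8) and (9), with $c(x)=G''(x)$.

The root $M(x)$ exists and is unique. Indeed, the left side of (8) increases to infinity for $M>\sigma$, and at $M=\sigma$ it falls short of the right side by $(x+1)\ln x-2(x-1)>0$.

Put $v=1/(M-1)$ and $\theta=1-v/(x-1)\in(0,1)$. Then

$$(x-1)c=\ln M-\beta(x),\qquad \beta(x)=\ln\frac{x^2}{x-1}-1+\frac1x,$$

and differentiation gives

$$M'=-\frac{Mc}\theta,\qquad \Delta'=\frac{(1+\theta)c}{\theta(x-1)},\qquad Z_1'=-\frac{\theta c}v .$$

The function $\beta$ has its only critical point, a minimum, at $\xi=(3+\sqrt5)/2$, and $\beta(\xi)>0.82$.

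The two conditions at $x$ say that $G''$ is orthogonal on $[1,x]$ to all affine functions. It therefore changes sign at least twice. But $G''$ falls up to $\tau_0$, then rises as long as $\tau<\xi$, and falls afterwards. Two facts follow: $c>0$ if $x\le\xi$, and $G''(1)=1-Z_1>0$ whenever $c\ge0$.

At a zero of $c$ we now have $(x-1)c'=-\beta'<0$, so there is at most one zero. Substituting $M=e^{\beta(4)}\approx2.519$ in (8) at $x=4$ gives about $3.28$ on the left and $3.18$ on the right, so $c(4)<0$. This establishes $x_2$. Since $G''(x)\ge0$ at a minimiser, equilibria have $x\le x_2$.

On $(1,x_2)$, $M$ decreases and $\Delta$ increases. Using $M>\sigma$, we see that $\Delta<0$ near $x=1$. Also $\Delta(x_2)>0$, because $\ln\sigma>1/x$ and $x_2>2$. This establishes $x_1$.

At $x_1$ we have $M-1-\ln M=Z_1<1$, so $M<3.2$ on $[x_1,x_2]$. Moreover $M(x_1)>x_1$, by $\Delta(x_1)=0$ and $x\ln\sigma>1$.

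**Step 4: two types.** Suppose there is one cautious type, of mass $B$. The final susceptible mass is $p_1(M+xB)=1$, which is eq. (10). Put $W=M+xB$.

The left side of (10) minus the right side is convex in $B$. It equals $-\Delta$ at $B=0$ and has derivative $1-x/W$. For $x\le x_1$ we have $\Delta\le0$ and $M>x$, so there is no positive root. For $x_1<x\le x_2$ there is exactly one. It satisfies $W>x$ and tends to zero as $x\downarrow x_1$.

Differentiating (10), with $S_0=M+B$, gives

$$(W-x)\frac{dS_0}{dx}=B\Big(1-\frac{x\theta c}v\Big)+Mc\Big(\frac{x-1}\theta-\frac\theta v\Big).$$

Both brackets are positive. To see this, note that $v>0.45$ and $(x-1)c<\ln3.2-0.82<0.35$. With $w=1/(x-1)$,

$$x\theta c=(1+w)(1-vw)\,(x-1)c<1.2\times0.35<v,$$

$$\frac{\theta^2}{x-1}=w(1-vw)^2\le\frac4{27v}<v .$$

Thus $S_0$ increases strictly from $S^\star$ to $S^{\star\star}$ as $x$ runs over $(x_1,x_2]$.

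**Step 5: a continuum of types.** Suppose $p_{\max}>p_2$. Then $G$ is constant on $[p_2,p_{\max}]$, so $x=x_2$ and $n=1$ there. The latter says that $dt=d\rho/J=d\tau$, which is the stated power law.

By (14), $m_0=1+m_2$ on $[p_2,p_{\max})$. Just before $p_2$ we have $m_0=\sigma$ and $m_2=1/\sigma$. Hence

$$\mu_*(\{p_2\})=1+\frac1\sigma-\sigma,\qquad d\mu_*=(3-2m_2-m_3)\frac{dp}p\quad\text{on }(p_2,p_{\max}), \tag{15}$$

with the moments evaluated at $\tau=p$. The density is positive. Since $n=1$ fixes the decay of every active type, (15) is a linear Volterra equation of the second kind with a continuous kernel. It has a unique solution, which in units of $p_1$ does not involve $S_0$.

Let $P$ be the amount of $\rho$ remaining at $\tau=p_{\max}$. The susceptible mass at that moment is $1+P$. As $G''(\tau)=0$, we have $Z(\tau)=1$, so a type with current activity $a$ has remaining exposure $P-1+a$. In particular $P>1$.

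Put $Y=\int(e^{-a}-1)\,d\nu>-1$, to which the top atom does not contribute. The condition $S_f=1$ and the balance of mass give

$$e^{P-1}=1+P+Y,\qquad \mu_*(\{p_{\max}\})=P-m_2,\qquad S_0=M-\sigma+\ln\frac{p_{\max}}{p_2}+1+P. \tag{16}$$

The first equation has exactly one root $P>1$.

Now vary the upper endpoint $u=\ln p_{\max}$, working in units of $p_1$. We have $dY/du=\int(a-e^{-a})\,d\nu=-Y-m_2$, and therefore

$$\frac{dS_0}{du}=1+\frac{dP}{du}=\frac{P-m_2}{e^{P-1}-1}>0 .$$

The same balances hold for the two-type solution at $x_2$, so $S_0=S^{\star\star}$ when $p_{\max}=p_2$. A continuum therefore requires $S_0>S^{\star\star}$, and is determined by $S_0$.

**Step 6: one type.** For a single type, $p_1J=1-1/S$. For $x>1$, eq. (7) becomes

$$\frac{G(xp_1)-G(p_1)}{p_1}=x\ln x-x+1-\int_1^{S_0}k\Big(1-\frac1S\Big)dS,$$

where $k(j)=[(x-1)^2j^2-(xj-1)_+^2]/(2j)$ is positive for $0<j<1$.

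This expression decreases strictly with $S_0$. By Step 3 it vanishes at $x=x_1$, $S_0=S^\star$. A single type is therefore impossible for $S_0>S^\star$.

The three cases occupy disjoint ranges of $S_0$, and each has at most one solution. Step 1 and Theorem 1 supply a solution for every $S_0>1$. All subsequential limits thus coincide.

**Step 7: consequences at finite cost.** At the peak, $1=m_1\le\int(1-\lambda\hat I)_+\,d\mu$, so $\limsup A\hat I\le J(0)$. Pointwise convergence gives the reverse inequality. Hence $A\hat I\to J(0)=(1-1/M)/p_1$, which is the first law in (11).

For the second law put $q=1-m_1$. Once all types are active,

$$\frac{dq}{d\rho}=m_2-Aq\int p\,d\nu .$$

Consider a final $\rho$-interval of length $\delta$, and let $A\to\infty$ and then $\delta\to0$. On this interval $m_2\to1$ and $\int p\,d\nu\to\int p^2d\mu_*$. The variable $q\in[0,1]$ relaxes at a rate of order $A$, so its starting value is forgotten. Hence $A(1-S_f)=Aq(\rho_f)\to1/\int p^2d\mu_*$.

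Finally, let $S_0<S^\star$. The single type is a solution at $S^\star$, so the strict monotonicity in Step 6 shows that $G$ has no minimiser above $p_1$. Cautious types would accumulate at a minimiser $p\ge1/J(0)>p_1$, so there are none for large $A$. Theorem 2(a) then gives uniqueness. For $S_0>S^\star$, a sequence of symmetric equilibria would have a one-type limit, which is impossible. This proves Theorem 3 and (11).

### D. The infection peak

All constants in this section are absolute. Let $\lambda_2$ be the smallest cautious type, if there is one, and put $\ell=1/\hat I+\ln(2+\hat I)$.

**Bounds on the types.** Since $dI/d\rho\ge-1$, each type satisfies $1\ge Z(\lambda)\ge\frac12\lambda\min(\hat I,1/\lambda)^2$. Thus $\lambda_1\hat I^2\le2$ and $\lambda_2\ge\frac12$.

Let $T_2$ be the time during which $I\ge1/\lambda_2$. By (3), $G(\lambda_2)=\frac12T_2+\frac12\lambda_2Z(\lambda_2)-\lambda_2$, and this equals $G(\lambda_1)\in(-\lambda_1,0)$. Using also $\dot I\ge-I$, we obtain

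$$\max\{\ln(\hat I\lambda_2),\ \lambda_2-2\lambda_1\}\le T_2<2\lambda_2 . \tag{17}$$

In particular $A\ge\lambda_2>\frac12\ln(\hat I/2)$, which proves the last claim of Theorem 4. Together with $\lambda_2>1/\hat I$ and $\lambda_2\ge\frac12$, it also gives $\lambda_2\gtrsim\ell$.

**The rise.** At the peak the careless type has exposure $\hat X\in[\hat\rho-1,\hat\rho]$ and susceptible mass $Me^{-\hat X}=1/(1-\lambda_1\hat I)\ge1$. The mass infected by then is $\hat I-I_0+\hat\rho$, and it is at least $e^{\hat X}-1$. Hence $\hat\rho\le\ln(1+\hat I)+O(1)$.

By concavity, $I$ first reaches $1/\lambda_2$ at $\rho\le\hat\rho/(\lambda_2\hat I)=O(1)$. So only $O(1)$ cautious mass is infected before the peak, and $\hat I\le M+O(1)$. For $\hat I\ge4$ we have $\lambda_1\hat I\le\frac12$, and thus $M\le2e^{\hat\rho}$. Altogether,

$$\hat\rho=\ln(1+\hat I)+O(1).$$

**The fall.** Follow the epidemic from the peak until $I=1/\lambda_2$, or to the end in the symmetric case. Only the careless type is active. The part with $\lambda_1I\ge\frac12$ has $\rho$-length at most $2$, since $Z_1\le1$. After that part, $m_1\le1$ bounds the careless susceptible mass by $2$.

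An increment of $\rho$ equals the new infections plus the fall in $I$, so this stage has length $\hat I+O(1)$. The set $\{I<1/\lambda_2\}$ has length $X(\lambda_2)+Z(\lambda_2)=\ln(A/\lambda_2)+O(1)$. Adding the lengths and using $\rho_f=N+O(1)$,

$$(1+\hat I)e^{\hat I}\asymp\begin{cases}e^N\lambda_2/A&\text{if there is a cautious type},\\ e^N&\text{otherwise}.\end{cases} \tag{18}$$

**The asymmetric case.** We show that $\lambda_2\lesssim\ell$. If $\hat I\le5$, eqs. (6) and (18) give $\lambda_2\asymp\lambda_1<1/\hat I$.

If $\hat I>5$, concavity bounds the rising part of $T_2$ by $(\hat\rho/\hat I)[1+\ln(\hat I\lambda_2)]$. At the peak the careless type has susceptible mass at most $2$, and its activity is at least $\frac12$ throughout. Three further units of $\rho$ take a time $O(1)$ and bring $m_1$ below $\frac12$. Then $\dot I\le-I/2$ until $I=1/\lambda_2$. Thus $T_2\lesssim1+\ln(\hat I\lambda_2)$, and (17) gives $\lambda_2\lesssim\ln\hat I$.

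Hence $\lambda_2\asymp\ell\asymp(1+\hat I)\ln(2+\hat I)/\hat I$. Since $A\ge\lambda_2$, eq. (18) becomes (12).

**The symmetric case.** If $\hat I$ is large, then $N\asymp D\asymp\hat I$, and Theorem 2(c) gives $A\lesssim\ln\hat I$. So (18) is again (12).

If $\hat I$ is bounded, so is $N$, and we need $\hat I\asymp\min(1,1/A)$. The upper bound follows from $\hat I<1/\lambda_1$ and (6). For the lower bound, either $\lambda_1\hat I\ge\frac14$, so that $\hat I\ge1/(4A)$, or $a\ge\frac34$ throughout. In the latter case $dI/d\rho\ge\frac32e^{-\rho}-1$, so $\hat I\ge\frac12-\ln\frac32>0$. This proves Theorem 4.

### E. Finite vaccination time

The reduction (2) is unchanged. The argument of Section A applies with $\rho(t_f)$, which is continuous in $\mu$, in place of $\rho_f$. This gives existence and (5).

For non-uniqueness take $t_f=T$ large, $A=T/2$, and $S_0=I_0=L$ with $Le^{-T}=2/(3A)$. Every population has $I\ge Le^{-t}$. Write $x=\lambda/A$. We first bound $G$ for an arbitrary population.

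- For $\lambda\le L^{-5}$, we have $G\ge-\lambda[1+\ln(A/\lambda)]\ge-L^{-4}$.
- For $L^{-5}\le\lambda\le L^{-1/2}$, we have $G/\lambda\ge\frac12\sqrt L-O(\ln L)>0$.
- For $L^{-1/2}\le\lambda\le0.9A$, we have $G\ge\frac12\ln(L\lambda)+\lambda\ln x-\lambda$. If $x\le0.1$, this is at least $\frac14\ln L-0.34A>0$. If $x\ge0.1$, it equals $A(x\ln x-x+1)+\frac12\ln(2x/3)>0$.

So all minimisers lie in $\Lambda_1=[Ae^{-N},L^{-5}]$ or in $\Lambda_2=[0.9A,A]$. On $\Lambda_2$,

$$G=-\frac12\int a_\lambda^2\,dt+A(x\ln x-x+1).$$

Section A provides a fixed point on each interval. We check that both are equilibria.

For the fixed point on $\Lambda_1$, everybody has $a\ge\frac12$, so $I=(2-o(1))L$ at time $L^{-1/2}$. Hence $I\ge(\frac43-o(1))/A$ throughout. Then $a_\lambda=0$ and $G\ge0$ on $\Lambda_2$, so the minimisers on $\Lambda_1$ are global.

For the fixed point on $\Lambda_2$, each $a_\lambda$ with $\lambda\in\Lambda_2$ vanishes before time $T-1$. Cauchy–Schwarz gives $X^2\le(0.9A)^{-2}\int a_\lambda^2\,dt$. So $G'(0.9A)<0$, and each type satisfies $x=e^{-X}$. Therefore

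$$G(\lambda)\le-\frac12\int a_\lambda^2\,dt+\frac{AX^2}2\le-\frac14\int a_\lambda^2\,dt .$$

Suppose the minimum of $G$ on $\Lambda_2$ were at least $-L^{-3}$. Then $\int m_1\,dt\le2L^{-1/2}$, so $AI=(\frac23+o(1))e^{T-t}$. This puts $G(A)$ below a negative constant, a contradiction. The minimum is thus below $-L^{-3}$, and so it is global.

Almost all susceptibles are infected in the first equilibrium, and almost all escape in the second. This proves Theorem 5.
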